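\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\hol}{{\mathcal Hol}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cb}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Dp}{\mathcal D^p_{p-1}}
\newcommand{\Dq}{\mathcal D^q_{q-1}}
\newcommand{\Mpq}{\mathcal M_{p,q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}

\begin{document}
\title[Radial variation and multipliers]{Radial variation and multipliers of Dirichlet subspaces of the Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dp$ be the space of analytic functions in the unit disc with $\int_\D(1-|z|)^{p-1}|f'(z)|^p\,dA(z)<\infty$, and let $\cb$ be the Bloch space. Chatzifountas, Girela and Pel\'aez found the multipliers from $\cb\cap\Dp$ to $\cb\cap\Dq$ except when $0<p\le q\le1$. We settle this case: they are the multipliers $g$ of $\cb$ for which $\int_0^1(1-r)^{q-1}|g'(r\xi)|^q\,dr$ belongs to $L^{2/(2-q)}$ on the unit circle.

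We also settle the remaining case of the corresponding problem for $H^\infty$. For $BMOA$ and $p\le q$, we show that the multipliers are those of $BMOA$ precisely when $q>2/3$. For $q\le2/3$ we find the best necessary and the best sufficient condition in the scale $L\log^\alpha L$.
\end{abstract}
\maketitle

\section{Introduction and main results}

We write $\D$ for the unit disc, $\T$ for its boundary and $\hol(\D)$ for the space of analytic functions in $\D$. Normalized area and arc length are denoted by $dA$ and $dm$, and $|E|=m(E)$. The integral means $M_p(r,f)$, the Hardy spaces $H^p$ and the weighted Bergman spaces $A^p_\alpha$ have their usual meaning \cite{D,HKZ}. For $0<p<\infty$, the Dirichlet type space $\Dp$ is defined by the condition
\[
\|f\|_{\Dp}^p=|f(0)|^p+\int_\D(1-|z|)^{p-1}|f'(z)|^p\,dA(z)<\infty .
\]
In particular $\mathcal D^2_1=H^2$. The Bloch space $\cb$ and its logarithmic versions $\cb_{\log,\alpha}$ are defined, respectively, by the finiteness of
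\[
|f(0)|+\sup_{z\in\D}(1-|z|^2)|f'(z)|
\quad\text{and}\quad
\sup_{z\in\D}(1-|z|^2)|f'(z)|\log^\alpha\frac e{1-|z|}.
\]

Given two spaces $X,Y\subset\hol(\D)$, let $M(X,Y)$ be the set of $g\in\hol(\D)$ with $gX\subset Y$, and let $M(X)=M(X,X)$. There are no nonzero multipliers from $\Dp$ to $\Dq$ if $p\ne q$ (see \cite{GaGiPe,CGP}). However, the boundedness of $(1-|z|)|f'(z)|$ gives
\begin{equation}\label{incl}
X\cap\Dp\subset X\cap\Dq\qquad(X\subset\cb,\ p\le q).
\end{equation}
This led Chatzifountas, Girela and Pel\'aez \cite{CGP} to study the spaces
\[
\Mpq(X)=M(X\cap\Dp,\,X\cap\Dq)
\]
for $X=\cb$, $H^\infty$ and $BMOA$. Each of the three problems was left open for a range of parameters, and these ranges are our subject. Results of \cite{CGP} are quoted with the numbering of the arXiv version.

\medskip
We begin with the Bloch space, for which $M(\cb)=H^\infty\cap\cb_{\log,1}$ (see \cite{BS,Zhu}).

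\begin{other}[{\cite[Theorem 1]{CGP}}]\label{A}
If $0<p\le q$ and $q>1$, then $\Mpq(\cb)=M(\cb)$. If $0<q<p$, then $\Mpq(\cb)=\{0\}$.
\end{other}

For $0<p\le q\le1$, it is shown in \cite{CGP} that every multiplier lies in $M(\cb)\cap\Dq$, which is smaller than $M(\cb)$. It is also shown that $g\in M(\cb)$ is a multiplier if
\[
d\mu_{g,q}(z)=(1-|z|)^{q-1}|g'(z)|^q\,dA(z)
\]
is a Carleson measure, and that the converse holds for lacunary series \cite[Theorem 10]{CGP}. The general case amounts to deciding when $\cb\cap\Dp\subset L^q(\mu_{g,q})$. Embeddings of the whole Bloch space into $L^q(\mu)$ were studied in \cite{GPPR}. Hu and Zhou \cite{HZ} have recently characterized them, as well as those of $BMOA$, by means of matrix capacities, but those criteria do not concern the intersections with $\Dp$. Multipliers on logarithmic variants of the intersections are considered in \cite{SX}.

Our answer is expressed through the size of a single function on $\T$,
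\[
V_qg(\xi)=\int_0^1(1-r)^{q-1}|g'(r\xi)|^q\,dr .
\]
Observe that $g\in\Dq$ if and only if $V_qg\in L^1(\T)$.

\begin{theorem}\label{main}
Let $0<p\le q\le1$ and $g\in\hol(\D)$. The following are equivalent.
\begin{itemize}
\item[(i)] $g\in M(\cb\cap\Dp,\cb\cap\Dq)$.
\item[(ii)] $g\in M(\cb)$ and $V_qg\in L^{2/(2-q)}(\T)$.
\item[(iii)] $g\in M(\cb)$ and $H^2\subset L^q(\mu_{g,q})$.
\end{itemize}
\end{theorem}

Theorems \ref{A} and \ref{main} together determine $\Mpq(\cb)$ for all $p$ and $q$. In the range $p\le q$ the space does not depend on $p$. For example, the multipliers of $\cb\cap\mathcal D^1_0$ are the multipliers of $\cb$ whose radial variation $\int_0^1|g'(r\xi)|\,dr$ is square integrable.

The relation between (ii) and (iii) is in essence a case of Luecking's embedding theorem for Hardy spaces \cite{Lu}. The new point is that the much smaller space $\cb\cap\Dp$ already forces these conditions. The space $H^2$ plays a similar role in a theorem of Galanopoulos and Girela \cite{GG} on the closure of $\cb\cap\Dp$ in $\cb$.

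The exponent in (ii) cannot be changed, and neither of the conditions found in \cite{CGP} is a characterization.

\begin{theorem}\label{strict}
Let $0<p\le q\le1$. Whenever $1\le s<t<\infty$, there is $g\in M(\cb)$ with $V_qg\in L^s(\T)\setminus L^t(\T)$. Consequently,
\[
\{g\in M(\cb):\mu_{g,q}\text{ is a Carleson measure}\}\subsetneq\Mpq(\cb)\subsetneq M(\cb)\cap\Dq .
\]
\end{theorem}

\medskip
Next we take $X=H^\infty$. By \cite{CGP}, the space $\Mpq(H^\infty)$ is $H^\infty\cap\Dq$ if $p\le q$, it is $H^\infty$ if $2\le q<p$, and it is trivial in all other cases except possibly $1\le q<p<2$. Girela \cite{Gi} constructed, for $q<2$, a bounded function with $V_qf=\infty$ almost everywhere. Question 1 of \cite{CGP} asks whether such a function can be found in $\Dp$ when $q<p<2$. It can, and this disposes of the missing case.

\begin{theorem}\label{hinf}
{\rm(a)} For $0<p\le2$ there is $f\in H^\infty\cap\Dp$ such that $V_qf=\infty$ almost everywhere on $\T$, for every $q\in(0,p)$.

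{\rm(b)} If $0<q<\min\{p,2\}$, then $M(H^\infty\cap\Dp,H^\infty\cap\Dq)=\{0\}$.
\end{theorem}

\medskip
Our last space is $BMOA$, for which we refer to \cite{Gar}. For an arc $I\subset\T$, let $S(I)=\{r\xi:\xi\in I,\ 1-|I|\le r<1\}$. A function $f$ is in $BMOA$ exactly when $\mu_{f,2}(S(I))=O(|I|)$. By \cite{OF}, $M(BMOA)=H^\infty\cap BMOA_{\log}$, where $g\in BMOA_{\log}$ means that
\[
\mu_{g,2}(S(I))\le C|I|\log^{-2}(e/|I|)\quad\text{for all arcs }I.
\]
The case $q<p$ is solved in \cite{CGP}. For $p\le q$, the equality $\Mpq(BMOA)=M(BMOA)$ is proved there for $q>1$ and disproved for $q<1/2$. We find the threshold.

\begin{theorem}\label{threshold}
Let $0<p\le q<\infty$. Then $\Mpq(BMOA)=M(BMOA)$ if and only if $q>2/3$.
\end{theorem}

For $q\le2/3$ we do not obtain a characterization. We do obtain the optimal conditions in terms of the Zygmund classes $L\log^\alpha L$, which consist of the functions $w$ on $\T$ with $|w|\log^\alpha(e+|w|)\in L^1(\T)$.

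\begin{theorem}\label{zyg}
Let $0<p\le q\le2/3$ and $\alpha>0$, and let $\mathcal Y$ be the set of $g\in M(BMOA)$ with $V_qg\in L\log^\alpha L$. Then
\begin{itemize}
\item[(i)] $\mathcal Y\subset\Mpq(BMOA)$ if and only if $\alpha\ge q$;
\item[(ii)] $\Mpq(BMOA)\subset\mathcal Y$ if and only if $\alpha\le q/2$.
\end{itemize}
\end{theorem}

Thus Theorem \ref{main} has no analogue for $BMOA$ in this scale.

Section \ref{prel} contains the tools common to the three problems, which are then treated in Sections \ref{sbloch}, \ref{shinf} and \ref{sbmoa}. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

\section{Preliminary results}\label{prel}

In this section $X$ is $\cb$ or $BMOA$. We give $X\cap\Dp$ the sum of the two (quasi-)norms and $M(X)$ the operator norm. For fixed $X$, $p$ and $q$, put
\[
[g]=\sup\Big\{\int_\D|f|^q\,d\mu_{g,q}:\ \|f\|_{X\cap\Dp}\le1\Big\}.
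\]

\begin{lemma}\label{red}
Let $0<p\le q$. Then $g\in\Mpq(X)$ if and only if $g\in M(X)$ and $X\cap\Dp\subset L^q(\mu_{g,q})$. The last inclusion is equivalent to $[g]<\infty$.
\end{lemma}

\begin{proof}
The inclusion $\Mpq(X)\subset M(X)$ holds for all $p,q$; see \cite[Section 3 and Theorem 12]{CGP}. Let $g\in M(X)\subset H^\infty$ and $f\in X\cap\Dp$. Then $fg\in X$, and $gf'\in A^q_{q-1}$ by \eqref{incl}. So $fg\in\Dq$ if and only if $fg'\in A^q_{q-1}$, that is, $f\in L^q(\mu_{g,q})$. The last assertion follows from the closed graph theorem.
\end{proof}

Our sufficient conditions will come from the inequality
\begin{equation}\label{max}
\int_\D|f|^q\,d\mu_{g,q}\le2\int_\T(f^*)^q\,V_qg\,dm,\qquad f^*(\xi)=\sup_{0\le r<1}|f(r\xi)|.
\end{equation}

\medskip
For the necessary conditions we discretize. From now on $I$ and $J$ denote dyadic arcs, including $\T$ itself. The parent of $I\neq\T$ is $\hat I$, the midpoint of $I$ is $\xi_I$, and $z_I=(1-|I|)\xi_I$. Given $g$ and $q$, let $\eta_I$ be a point where $|g'|$ attains its maximum on the closure of $\{r\xi:\xi\in I,\ |I|/2\le1-r\le|I|\}$. Set
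\[
a_I=|I|^q|g'(\eta_I)|^q,\qquad U=\sum_Ia_I\chi_I .
\]
Splitting the radius at the points $1-2^{-n}$, we get
\begin{equation}\label{VU}
V_qg\le q^{-1}U .
\end{equation}
The discs $D_I=\{z:|z-\eta_I|<|I|/4\}$ have bounded overlap, and $1-|z|\asymp|I|$ on $D_I$. Since $|fg'|^q$ is subharmonic,
\begin{equation}\label{sub}
a_I|I|\,|f(\eta_I)|^q\lesssim\int_{D_I}|f|^q\,d\mu_{g,q},\qquad f\in\hol(\D).
\end{equation}

A family $\cF$ of dyadic arcs will be called \emph{$\cb$-admissible} if $\sum_{J\in\cF}|J|\le2$, and \emph{$BMOA$-admissible} if $\sum_{J\in\cF,\,J\subset I}|J|\le2|I|$ for every $I$. We write
\[
N_\cF(I)=\#\{J\in\cF:J\supset I\}.
\]
The next two lemmas combine standard kernel estimates with Luecking's use of Khinchine's inequality \cite{Lu}.

\begin{lemma}\label{atoms}
Let $0<p\le1$, $b=2/p$ and $k_J(z)=|J|^b(1-\overline{z_J}z)^{-b}$. If $\cF$ is finite and $X$-admissible and $|c_J|\le1$, then $f=\sum_{J\in\cF}c_Jk_J$ satisfies $\|f\|_{X\cap\Dp}\le C(p)$.
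\end{lemma}

\begin{proof}
We have $|f(0)|\le2$ and $|k_J'|\le b\kappa_J$, where $\kappa_J(z)=|J|^b|1-\overline{z_J}z|^{-b-1}$. As $b\ge bp>1$, the usual integral estimates \cite[Theorem 1.7]{HKZ} give
\[
\int_\D(1-|z|)^{p-1}\kappa_J^p\,dA\lesssim|J|,\qquad\int_\D\kappa_J\,dA\lesssim|J|.
\]
Since $p\le1$, the first of these shows that $\|f\|_{\Dp}\lesssim1$. Summing over all dyadic arcs, one generation at a time, we find
\begin{equation}\label{ksum}
\sum_J\kappa_J(z)\lesssim\sum_{n\ge0}\frac{2^{-n(b-1)}}{(2^{-n}+1-|z|)^b}\lesssim\frac1{1-|z|}.
\end{equation}
Hence $\|f\|_\cb\lesssim1$.

Let $\cF$ be $BMOA$-admissible. Fix $I$, and let $3I$ be the union of $I$ and its neighbours of the same length. The arcs $J\in\cF$ contained in $3I$ contribute $\lesssim\sum|J|\le6|I|$ to $\int_{S(I)}|f'|\,dA$. For any other $J$ and $z\in S(I)$ we have $|1-\overline{z_J}z|\gtrsim|I|$, and therefore $\kappa_J(z)\lesssim\kappa_J(z_I)$. By \eqref{ksum}, these arcs contribute $\lesssim|I|^2|I|^{-1}$. Thus
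\[
\mu_{f,2}(S(I))\le\|f\|_\cb\int_{S(I)}|f'|\,dA\lesssim|I|. \qedhere
\]
\end{proof}

\begin{lemma}\label{test}
Let $0<p\le q\le1$ and $g\in\Mpq(X)$. For every $X$-admissible family $\cF$,
\[
\sum_Ia_I|I|\,(1+N_\cF(I))^{q/2}\le C(p,q)\,[g].
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $\cF$ finite. By \eqref{sub},
\[
\sum_Ia_I|I||f(\eta_I)|^q\lesssim[g]\,\|f\|_{X\cap\Dp}^q .
\]
Apply this to $f=1$ and to $f_t=\sum_{J\in\cF}r_J(t)k_J$, where the $r_J$ are distinct Rademacher functions. The norms of the $f_t$ are bounded by Lemma \ref{atoms}. If $J\supset I$, then $|k_J(\eta_I)|\gtrsim1$. So Khinchine's inequality gives $\int_0^1|f_t(\eta_I)|^q\,dt\gtrsim N_\cF(I)^{q/2}$, and it remains to integrate in $t$.
\end{proof}

\medskip
Our examples rest on a construction of Fournier \cite{Fo}, which was applied to these problems in \cite[Proposition 2]{CGP}. We repeat it because we need to keep track of the auxiliary function $h$. Taylor and Fourier coefficients are both denoted by a hat.

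\begin{proposition}\label{four}
Let $\{u_k\}_{k\ge1}\in\ell^2$ be nonnegative and let $K=\prod_k(1+u_k^2)^{1/2}$. There are $\Psi\in H^\infty$ and $h\in L^\infty(\T)$ with the following properties.
\begin{itemize}
\item[(i)] $\|\Psi\|_{H^\infty}\le K$ and $M_\infty(r,\Psi')\le K\sum_k4^ku_kr^{4^k/2}$.
\item[(ii)] $\hat h(0)=1$, $h\neq0$ almost everywhere, and $\hat\Psi(4^k+j)=u_k\hat h(j)$ for $|j|<4^{k-1}$.
\item[(iii)] If $u_k=0$ for $k<N$ and for all large $k$, then $\Psi$ is a polynomial in $z^{4^N}$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\T$, put $\phi_0=0$, $h_0=1$ and
\[
\phi_k=\phi_{k-1}+u_k\xi^{4^k}h_{k-1},\qquad h_k=h_{k-1}-u_k\xi^{-4^k}\phi_{k-1}.
\]
Expanding the squares gives $|\phi_k|^2+|h_k|^2=(1+u_k^2)(|\phi_{k-1}|^2+|h_{k-1}|^2)$, so $|\phi_k|,|h_k|\le K$. By induction, $\phi_k$ has spectrum in $[1,4^k]$ and $h_k$ has spectrum in $(-4^k,0]$. Therefore $B_k=\phi_k-\phi_{k-1}$ has spectrum in $(3\cdot4^{k-1},4^k]$, and $h_k-h_{k-1}$ has spectrum in $(-4^k,-3\cdot4^{k-1}]$.

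It follows that $\phi_k$ and $h_k$ are partial sums of the Fourier series of functions $\Psi$ and $h$ bounded by $K$, with $\Psi,\bar h\in H^\infty$ and $\hat h(0)=1$. In particular $h\ne0$ almost everywhere. The formula in (ii) is read off from $B_k=u_k\xi^{4^k}h_{k-1}$, and (iii) is clear from the recursion. Finally, $\|B_k'\|_{H^\infty}\le K4^ku_k$ by Bernstein's inequality, and $B_k'$ vanishes at $0$ to order at least $4^k/2$. This gives (i).
\end{proof}

Let $R_k=\{r:4^{-k}\le1-r\le4^{1-k}\}$, $k\ge1$. Suppose that $u_k\le v_k$, where $\{v_k\}$ is positive and nonincreasing and $v_{k+1}/v_k\to1$. Then $v_j\lesssim2^{k-j}v_k$ for $j\le k$, while $r^{4^j/2}\le\exp(-4^{j-k}/2)$ for $r\in R_k$. So (i) yields
\begin{equation}\label{growth}
M_\infty(r,\Psi')\le CK\,4^kv_k,\qquad r\in R_k,
\end{equation}
where $C$ depends only on $\{v_k\}$. We also note that $r^{4^k}\gtrsim1$ for $r\in R_k$, $k\ge2$.

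Integrating $(1-r)^{-1}\log^{-3}\frac e{1-r}$ shows that $\cb_{\log,3/2}\subset BMOA_{\log}$. Hence we have the continuous inclusions
\begin{equation}\label{logincl}
H^\infty\cap\cb_{\log,1}\subset M(\cb),\qquad H^\infty\cap\cb_{\log,3/2}\subset M(BMOA).
\end{equation}
We can now show that membership in $M(X)$ does not prevent $V_qg$ from imitating any given weight.

\begin{lemma}\label{weights}
Let $X=\cb$ and $0<q\le1$, or $X=BMOA$ and $0<q\le2/3$. There are $c,C>0$, depending only on $q$, such that for every continuous $w>0$ on $\T$ there is a sequence of polynomials $g_N$ satisfying
\begin{itemize}
\item[(a)] $\|g_N\|_{M(X)}\to0$;
\item[(b)] $\displaystyle\int_0^1(1-r)^{q-1}\sup_{\xi\in\T}\frac{|g_N'(r\xi)|^q}{w(\xi)}\,dr\le C$;
\item[(c)] for every continuous $\psi\ge0$ on $\overline\D$,
\[
\liminf_{N\to\infty}\int_\T\int_0^1\psi(r\xi)(1-r)^{q-1}|g_N'(r\xi)|^q\,dr\,dm(\xi)\ge c\int_\T\psi w\,dm .
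\]
\end{itemize}
\end{lemma}

\begin{proof}
For $N\ge2$, let $\Psi_N$ be given by Proposition \ref{four} with $u_k=k^{-1/q}$ for $N\le k\le N^2$ and $u_k=0$ otherwise. The constants $K$ stay bounded, and $\sum u_k^q\asymp\log N$. Put $G_N=(\log N)^{-1/q}\Psi_N$. By \eqref{growth} with $v_k=k^{-1/q}$, we have $G_N\to0$ in $H^\infty\cap\cb_{\log,1/q}$, and hence in $M(X)$ by \eqref{logincl}. Part (i) of the proposition and the subadditivity of $x^q$ give
\begin{equation}\label{Gup}
\int_0^1(1-r)^{q-1}M_\infty^q(r,G_N')\,dr\lesssim\frac1{\log N}\sum_ku_k^q\lesssim1 .
\end{equation}
Let $N\le k\le N^2$ and $r\in R_k$. Since $\hat\Psi_N(4^k)=u_k$, we have $M_1(r,\Psi_N')\gtrsim4^ku_k$. Then $M_q^q\ge M_1M_\infty^{q-1}$ and \eqref{growth} give $M_q^q(r,\Psi_N')\gtrsim(4^ku_k)^q$. Consequently,
\begin{equation}\label{Glow}
\int_\T V_qG_N\,dm\gtrsim1 .
\end{equation}

By the Weierstrass and Fej\'er--Riesz theorems there is a polynomial $P$ with $w/2\le|P|^q\le w$ on $\T$. Set $g_N=PG_N$. Then (a) holds, and
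\[
\sup_{r,\xi}|g_N'(r\xi)-P(\xi)G_N'(r\xi)|\le C(P)\|G_N\|_{H^\infty}\to0 .
\]
Together with \eqref{Gup}, this gives (b) after finitely many terms are discarded. It also allows us to replace $|g_N'(r\xi)|^q$ by $\frac12w(\xi)|G_N'(r\xi)|^q$ when proving (c). Since $G_N'\to0$ locally uniformly and \eqref{Gup} holds, we may further replace $\psi(r\xi)$ by $\psi(\xi)$. Now $V_qG_N$ is uniformly bounded and is invariant under rotation by $2\pi4^{-N}$, so
\[
\int_\T\psi w\,V_qG_N\,dm=\int_\T\psi w\,dm\int_\T V_qG_N\,dm+o(1).
\]
Thus (c) follows from \eqref{Glow}.
\end{proof}

We shall use this lemma together with the closed graph theorem. Let $Z$ be $L^s(\T)$, $1\le s<\infty$, or $L\log^\alpha L$. In the second case we take the norm $\int_0^1w^\sharp(t)\log^\alpha(e/t)\,dt$, where $w^\sharp$ is the decreasing rearrangement of $|w|$. By (b), $V_qg_N\le Cw$. By (c), every weak-star limit point of $\{V_qg_N\}$ in $L^\infty(\T)$ is at least $cw$. Such convergence implies weak convergence in $Z$, so
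\begin{equation}\label{Znorm}
c\|w\|_Z\le\liminf_N\|V_qg_N\|_Z\le\sup_N\|V_qg_N\|_Z\le C\|w\|_Z .
\end{equation}
For $p\le q\le1$, consider the spaces $\mathcal Y_Z=\{g\in M(X):V_qg\in Z\}$ and $\Mpq(X)$ with the $q$-norms
\begin{equation}\label{qnorms}
\|g\|_{M(X)}^q+\|V_qg\|_Z\qquad\text{and}\qquad\|g\|_{M(X)}^q+[g].
\end{equation}
They are complete by Fatou's lemma, and they are continuously contained in $\hol(\D)$. Hence any inclusion between two such spaces is bounded.

\section{Multipliers on $\cb\cap\Dp$}\label{sbloch}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=2/(2-q)$. Then $1<s\le2$ and
\[
\frac1s=1-\frac q2,\qquad s-1=\frac{sq}2 .
\]

(ii)$\Rightarrow$(iii). By \eqref{max}, H\"older's inequality and the maximal theorem,
\[
\int_\D|f|^q\,d\mu_{g,q}\le2\|f^*\|_{L^2}^q\|V_qg\|_{L^s}\lesssim\|f\|_{H^2}^q\|V_qg\|_{L^s}.
\]

(iii)$\Rightarrow$(i). By \eqref{incl}, $\cb\cap\Dp\subset\mathcal D^2_1=H^2$, and Lemma \ref{red} applies.

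(i)$\Rightarrow$(ii). By Lemma \ref{red}, $g\in M(\cb)\subset\cb_{\log,1}$ and $[g]<\infty$. In view of \eqref{VU}, it suffices to prove that $U\in L^s$. The idea is to choose an admissible family whose counting function is proportional to the $s$-th power of the partial sums of $U$. This is possible because the logarithmic decay of $a_I$ makes that power grow by bounded steps.

If $|I|=2^{-l}$, then $a_I\lesssim(l+1)^{-q}$. After multiplying $g$ by a small constant we may therefore assume that $a_I\le(l+1)^{-q/2}$. Let
\[
U_I=\sum_{J\supset I}a_J,
\]
with the convention $U_{\hat\T}=0$. For $|I|=2^{-l}$ we have $U_I\le\sum_{j=1}^{l+1}j^{-q/2}\le s(l+1)^{1/s}$, and so $U_I^{s-1}\le s^{s-1}(l+1)^{q/2}$. By the mean value theorem,
\begin{equation}\label{step}
0\le U_I^s-U_{\hat I}^s\le s\,a_IU_I^{s-1}\le s^s\le4 .
\end{equation}

Fix $n$, and let $\Lambda=\sum_{|I|=2^{-n}}U_I^s|I|$. This is the integral of the $s$-th power of $\sum_{|I|\ge2^{-n}}a_I\chi_I$. We shall bound $\Lambda$ independently of $n$, and may suppose that $\Lambda\ge4$. Telescoping and using \eqref{step}, we get
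\begin{equation}\label{tele}
\Lambda=\sum_{|I|\ge2^{-n}}(U_I^s-U_{\hat I}^s)|I|\le s\sum_{|I|\ge2^{-n}}a_I|I|\,U_I^{s-1}.
\end{equation}
Put $x_I=U_I^s/\Lambda$ and $x_{\hat\T}=0$, and define
\[
\cF=\{I:\ |I|\ge2^{-n},\ \lfloor x_I\rfloor>\lfloor x_{\hat I}\rfloor\},
\]
where $\lfloor x\rfloor$ is the integer part of $x$. By \eqref{step}, $0\le x_I-x_{\hat I}\le1$, so $\lfloor x_I\rfloor-\lfloor x_{\hat I}\rfloor$ is $0$ or $1$. It follows that
\[
N_\cF(I)=\lfloor x_I\rfloor\qquad(|I|\ge2^{-n}).
\]
In particular,
\[
\sum_{J\in\cF}|J|=\sum_{|I|=2^{-n}}N_\cF(I)|I|\le\sum_{|I|=2^{-n}}x_I|I|=1,
\]
and $\cF$ is $\cb$-admissible. Moreover,
\[
U_I^{s-1}=(\Lambda x_I)^{q/2}\le\Lambda^{q/2}(1+N_\cF(I))^{q/2}\qquad(|I|\ge2^{-n}).
\]
Inserting this in \eqref{tele} and applying Lemma \ref{test}, we obtain $\Lambda\le C[g]\Lambda^{q/2}$. Thus $\Lambda\le\max\{4,(C[g])^s\}$ for every $n$, and $U\in L^s$ by monotone convergence.
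\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
Take $X=\cb$, and suppose that $\mathcal Y_{L^s}\subset\mathcal Y_{L^t}$. This inclusion is bounded for the $q$-norms \eqref{qnorms}. Applying it to the polynomials of Lemma \ref{weights} and using \eqref{Znorm}, we get $\|w\|_{L^t}\lesssim\|w\|_{L^s}$ for all continuous $w>0$. This is false for $t>s$, which proves the first assertion.

The choice $s=1$, $t=2/(2-q)$ and Theorem \ref{main} show that $\Mpq(\cb)\ne M(\cb)\cap\Dq$. If $\mu_{g,q}$ is a Carleson measure, then \eqref{sub} with $f=1$ gives $\sum_{J\subset I}a_J|J|\lesssim|I|$. Then $U$ belongs to dyadic $BMO$, and $V_qg\in L^t$ for all $t<\infty$ by \eqref{VU} and the John--Nirenberg inequality. So the choice $s=2/(2-q)$, $t=s+1$ gives a multiplier for which $\mu_{g,q}$ is not a Carleson measure.
\end{proof}

\section{Multipliers on $H^\infty\cap\Dp$}\label{shinf}

Near the frequency $4^k$, Fournier's function looks like $u_k\xi^{4^k}h(\xi)$. Since $h$ vanishes only on a null set, we obtain the following dichotomy.

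\begin{proposition}\label{dich}
Let $\{u_k\}\in\ell^2$ be positive and nonincreasing, with $u_{k+1}/u_k\to1$. Let $\Psi$ be as in Proposition \ref{four}, and let $0<q<\infty$. If $\sum u_k^q<\infty$, then $V_q\Psi$ is bounded. If $\sum u_k^q=\infty$, then $V_q\Psi=\infty$ almost everywhere.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{growth} with $v_k=u_k$. For the second, it is enough to show that $\int_EV_q\Psi\,dm=\infty$ whenever $|E|>0$. For $k\ge2$, let $r_k$ minimize $\int_E|\Psi'(r\xi)|^q\,dm(\xi)$ over $r\in R_k$, and put
\[
F_k(\xi)=\frac{\xi^{1-4^k}\,\Psi'(r_k\xi)}{4^ku_k\,r_k^{4^k-1}} .
\]
These functions are uniformly bounded by \eqref{growth}. By Proposition \ref{four}(ii),
\[
\hat F_k(j)=(1+j4^{-k})\,r_k^j\,\hat h(j),\qquad|j|<4^{k-1}.
\]
Hence $F_k\to h$ in the weak-star topology of $L^\infty(\T)$, and
\[
\liminf_k\int_E|F_k|\,dm\ge\int_E|h|\,dm>0 .
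\]
It follows that $\liminf_k\int_E|F_k|^q\,dm>0$, by uniform boundedness if $q\le1$ and by H\"older's inequality if $q>1$. So there is $\delta>0$ such that, for all large $k$,
\[
\int_{R_k}(1-r)^{q-1}\int_E|\Psi'(r\xi)|^q\,dm(\xi)\,dr\ge\delta u_k^q .
\]
Summation over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hinf}]
(a) Apply Proposition \ref{dich} to $u_k=\big(k\log^2(k+1)\big)^{-1/p}$. This sequence is in $\ell^p\subset\ell^2$, and it is not in $\ell^q$ for any $q<p$.

(b) The deduction from (a) is the one indicated in \cite{CGP}. Let $f$ be the function of (a) for the exponent $\min\{p,2\}$. By \eqref{incl}, $f\in H^\infty\cap\Dp$. If $g$ is a multiplier, then $g$ and $fg$ belong to $H^\infty\cap\Dq$, so $gf'=(fg)'-fg'\in A^q_{q-1}$. Thus
\[
\int_0^1(1-r)^{q-1}|g(r\xi)|^q|f'(r\xi)|^q\,dr<\infty\quad\text{for almost every }\xi .
\]
As $V_qf=\infty$ almost everywhere, the radial limits of $g$ vanish almost everywhere. Therefore $g\equiv0$.
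\end{proof}

\section{Multipliers on $BMOA\cap\Dp$}\label{sbmoa}

Throughout this section $X=BMOA$. If $f\in BMOA$, then $e^{\varepsilon|f|}\in L^2(\T)$ for some $\varepsilon>0$ by the John--Nirenberg inequality. By Jensen's inequality, $e^{\varepsilon|f|}$ is majorized in $\D$ by the Poisson integral of its boundary values. The maximal theorem then gives
\begin{equation}\label{JN}
e^{\varepsilon f^*}\in L^2(\T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{threshold}]
The case $q>1$ is \cite[Theorem 7]{CGP}. Let $2/3<q\le1$ and $g\in M(BMOA)$. For $j\ge0$, let
\[
Q_j=\{r:2^{-2^{j+1}}<1-r\le2^{-2^j}\}.
\]
Adding the $BMOA_{\log}$ estimates for all dyadic arcs of length $2^{-2^j}$, we get
\[
\int_\T\int_{Q_j}(1-r)|g'(r\xi)|^2\,dr\,dm(\xi)\lesssim2^{-2j}.
\]
By H\"older's inequality, the part of $V_qg(\xi)$ coming from $Q_j$ is at most
\[
\Big(\int_{Q_j}(1-r)|g'(r\xi)|^2\,dr\Big)^{q/2}\Big(\int_{Q_j}\frac{dr}{1-r}\Big)^{1-q/2}.
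\]
Its norm in $L^{2/q}(\T)$ is therefore $\lesssim2^{-jq}2^{j(1-q/2)}=2^{j(1-3q/2)}$, which is summable. Hence $V_qg\in L^{2/q}$. By \eqref{max} and \eqref{JN}, $BMOA\subset L^q(\mu_{g,q})$, and Lemma \ref{red} shows that $g\in\Mpq(BMOA)$.

If $q\le2/3$, take $u_k=k^{-3/2}$ in Proposition \ref{four}. By \eqref{growth} and \eqref{logincl}, $\Psi\in M(BMOA)$. By Proposition \ref{dich}, $\Psi\notin\Dq$, so $\Psi\notin\Mpq(BMOA)$.
\end{proof}

The sharpness assertions in Theorem \ref{zyg} come from two equidistributed weights. One is the Poisson kernel $P_a(\xi)=(1-a^2)|1-a\xi|^{-2}$, $0<a<1$. The other is its composition with an inner function of very small Bloch norm. In what follows
\[
Z=L\log^\alpha L,\qquad\lambda=\log\frac e{1-a}.
\]
Since $P_a^\sharp(t)\asymp(1-a)(1-a+t)^{-2}$, we have $\|P_a\|_Z\asymp\lambda^\alpha$.

\begin{lemma}\label{inner}
For each $a\in(0,1)$ there is a continuous $w>0$ on $\T$ such that $\int_\T w\,dm=1$, $\|w\|_Z\gtrsim\lambda^\alpha$ and
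\[
\int_\T|f|w\,dm\lesssim\lambda^{1/2}\|f\|_{BMOA\cap\mathcal D^1_0}
\]
for all $f$ analytic on $\overline\D$. The implied constants do not depend on $a$.
\end{lemma}

\begin{proof}
There is an inner function $\varphi$ with $\varphi(0)=0$ and $(1-|z|^2)|\varphi'(z)|\le(1-a)^2$; see \cite{AAN} for much stronger results. Indeed, remove from $\D$ a finite set of nonzero points that meets every disc of radius $\varepsilon$ contained in $\D$. A universal covering map of the remaining domain with $\varphi(0)=0$ is inner, and its Bloch norm is $O(\varepsilon)$ by Bloch's theorem.

For $0<\rho<1$ put
\[
F(z)=\frac{1+a\varphi(\rho z)}{1-a\varphi(\rho z)},\qquad w=\operatorname{Re}F .
\]
Then $w>0$, $w(0)=1$ and $(1-|z|^2)|F'(z)|\le2$. By subordination, $\|F\|_{H^1}\lesssim\lambda$. As $\rho\to1$, $w$ tends boundedly and almost everywhere on $\T$ to $P_a\circ\varphi$. This function is equidistributed with $P_a$, because $\varphi$ preserves $m$. We fix $\rho$ so close to $1$ that $\|w\|_Z\ge\frac12\|P_a\|_Z$.

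Let $\|f\|_{BMOA\cap\mathcal D^1_0}\le1$ and $\Phi=(\lambda+|f|^2)^{1/2}$. A computation gives $|\nabla\Phi|\le|f'|$ and $\Delta\Phi\le2\lambda^{-1/2}|f'|^2$. Since $w$ is harmonic and $0<w\le|F|$,
\[
\Delta(\Phi w)\le2\lambda^{-1/2}|f'|^2|F|+2|f'||F'| .
\]
Green's formula now yields
\[
\int_\T\Phi w\,dm\le\Phi(0)+\lambda^{-1/2}\int_\D|F||f'|^2\log\frac1{|z|}\,dA+\int_\D|f'||F'|\log\frac1{|z|}\,dA .
\]
Here $\Phi(0)\lesssim\lambda^{1/2}$. The measure $|f'|^2\log(1/|z|)\,dA$ is a Carleson measure with constant $\lesssim1$, so the first integral on the right is $\lesssim\|F\|_{H^1}\lesssim\lambda$. The second is $\lesssim\|f\|_{\mathcal D^1_0}\le1$. As $|f|\le\Phi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zyg}]
(i) For $x,y\ge0$ we have
\[
x^qy\le C(q,\varepsilon)\big(y\log^q(e+y)+e^{\varepsilon x}\big),
\]
as one sees by comparing $y$ with $e^{\varepsilon x/2}$. If $\alpha\ge q$ and $g\in\mathcal Y$, this inequality, \eqref{max} and \eqref{JN} give $BMOA\subset L^q(\mu_{g,q})$. So $g\in\Mpq(BMOA)$ by Lemma \ref{red}.

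Conversely, suppose that $\mathcal Y\subset\Mpq(BMOA)$. This inclusion is bounded for the $q$-norms \eqref{qnorms}. The functions $f_a(z)=\log\frac e{1-az}$ form a bounded set in $BMOA\cap\Dp$. Take $w=P_a$ and $\psi(z)=2|z||f_a(z)|^q$ in Lemma \ref{weights}. Using subharmonicity and \eqref{Znorm}, we obtain
\[
\lambda^q\lesssim|f_a(a)|^q\le\int_\T|f_a|^qP_a\,dm\lesssim\liminf_N\,[g_N]\lesssim\|P_a\|_Z\asymp\lambda^\alpha .
\]
Letting $a\to1$ gives $\alpha\ge q$.

\smallskip
(ii) Let $g\in\Mpq(BMOA)$. By \eqref{VU}, the inclusion for $\alpha\le q/2$ will follow once we show that $U\in L\log^{q/2}L$. By Lemma \ref{test}, $U\in L^1$, and we may assume that $\int_\T U\,dm\le1$. Put
\[
\beta_I=\frac1{|I|}\sum_{J\subset I}a_J|J|,
\]
so that $\beta_\T\le1$. For $j\ge1$, let $\cF_j$ be the family of maximal arcs with $\beta_I>4^j$. If $I\in\cF_j$, then $\beta_I\le2\beta_{\hat I}\le2\cdot4^j$. Hence no arc belongs to two of these families, and for $I\in\cF_j$ and $l>j$,
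\[
\sum_{J\in\cF_l,\,J\subset I}|J|\le4^{-l}\beta_I|I|\le2\cdot4^{j-l}|I| .
\]
Let $\cF=\bigcup_j\cF_j$. Summing over $l$ gives the packing condition for $I\in\cF$. For any other $I$, it follows by considering the maximal members of $\cF$ inside $I$. Thus $\cF$ is $BMOA$-admissible.

For $j\ge0$ let $U^{(j)}=\sum_{N_\cF(I)=j}a_I\chi_I$. Then $U=\sum_jU^{(j)}$, and Lemma \ref{test} says that
\begin{equation}\label{first}
\sum_j(1+j)^{q/2}\int_\T U^{(j)}\,dm<\infty .
\end{equation}
If $N_\cF(I)=j$, then $\beta_I\le4^{j+1}$, since otherwise $I$ would lie in a member of each of $\cF_1,\dots,\cF_{j+1}$. Therefore
\[
\int_\T(U^{(j)})^2\,dm\le2\sum_{N_\cF(I)=j}a_I\beta_I|I|\le2\cdot4^{j+1}.
\]
Where $U\le2^{8j}$ we have $\log^{q/2}(e+U)\lesssim(1+j)^{q/2}$. Elsewhere we have $\log^{q/2}(e+U)\lesssim U^{1/4}\le2^{-2j}U^{1/2}$. By the Cauchy--Schwarz inequality,
\[
\int_\T U^{(j)}\log^{q/2}(e+U)\,dm\lesssim(1+j)^{q/2}\int_\T U^{(j)}\,dm+2^{-j}.
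\]
Summing over $j$ and using \eqref{first}, we conclude that $U\in L\log^{q/2}L$.

Finally, suppose that $\Mpq(BMOA)\subset\mathcal Y$; again the inclusion is bounded. Let $w$ be given by Lemma \ref{inner}, and let $g_N$ be the corresponding polynomials of Lemma \ref{weights}. If $\|f\|_{BMOA\cap\Dp}\le1$, then, as $p\le1$, the dilations $f(rz)$ have norm $\lesssim1$ in $BMOA\cap\mathcal D^1_0$. By Lemma \ref{weights}(b), Jensen's inequality and Lemma \ref{inner},
\[
\int_\D|f|^q\,d\mu_{g_N,q}\lesssim\sup_{0<r<1}\Big(\int_\T|f(r\xi)|w(\xi)\,dm(\xi)\Big)^q\lesssim\lambda^{q/2}.
\]
Thus $[g_N]\lesssim\lambda^{q/2}$. By \eqref{Znorm} and Lemma \ref{weights}(a),
\[
\lambda^\alpha\lesssim\|w\|_Z\lesssim\liminf_N\big(\|g_N\|_{M(BMOA)}^q+[g_N]\big)\lesssim\lambda^{q/2}.
\]
Letting $a\to1$ gives $\alpha\le q/2$.
\end{proof}

\end{document}
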